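# The Number of de Finetti Total Orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** A de Finetti total order ranks the subsets of $[n]$ so that $\emptyset\prec\{1\}\prec\cdots\prec\{n\}$ and so that adjoining the same new elements to two sets preserves their comparison. We show that the number of these orders is doubly exponential: its logarithm lies between constant multiples of $1.618^n$ and $1.709^n$. Hence the proportion induced by probability measures tends to zero, which answers a question of Maclagan. In fact, almost every such order contains a list of at most five comparisons that rules out a measure. The number of orders with no such list of length at most $k$ has double logarithm $\Theta(n\log k/k)$ whenever $4\le k=o(n)$. We also find the logarithmic asymptotics for orders on the subsets of bounded size.

## 1 Introduction

### 1.1 Overview

Write $B_n$ for the lattice of subsets of $[n]=\{1,\dots,n\}$, and $B_{n,m}$ for its order ideal of sets of size at most $m$. A total order on either family is a *de Finetti total order* when

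- **(F1)** $\emptyset\prec\{1\}\prec\cdots\prec\{n\}$, and
- **(F2)** $X\prec Y\iff X\cup Z\prec Y\cup Z$, whenever $Z$ is disjoint from $X\cup Y$ and all four sets belong to the family.

Let $\mathcal F_n$ and $\mathcal F_{n,m}$ be the sets of such orders on $B_n$ and $B_{n,m}$. The members of $\mathcal F_n$ are also called comparative probability orders, Boolean term orders and completely separable preferences. The sequence $|\mathcal F_n|$ begins
$$1,\ 1,\ 2,\ 14,\ 546,\ 169444,\ 560043206.$$

Beveridge, Calaway and Heysse [1] showed that $\mathcal F_{n,2}$ is counted by the strict-sense ballot numbers. They asked about $\mathcal F_{n,m}$ for larger $m$, as a route toward $\mathcal F_n$. We estimate the sizes of all of these families. Logarithms are in base 2 unless written $\ln$.

The case of fixed $m$ is the simplest, and we treat it in Section 2.

**Proposition 1.1.** *For each fixed $m\ge2$, we have $\log|\mathcal F_{n,m}|=\binom nm\big(\log n+O(1)\big)$.*

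Our main result concerns the full lattice. Let $f_1=f_2=1,\ f_3=2,\dots$ be the Fibonacci numbers, so that $f_n\sim\varphi^n/\sqrt5$ with $\varphi=1.6180\ldots$. Let $H$ be the binary entropy function, let $p_0=0.7729\ldots$ be the root of $H(p)=p$ in $(1/2,1)$, and put $\beta=2^{p_0}=1.7087\ldots$. Section 3 is devoted to the following theorem.

**Theorem 1.2.** *For every $n\ge4$,*
$$f_n\ \le\ \log|\mathcal F_n|\ \le\ 6n\beta^n .$$
*In particular, $\log\log|\mathcal F_n|=\Theta(n)$.*

So a typical order takes exponentially many bits to describe, although far fewer than one bit per subset. We do not determine the exact base of the exponential.

An order is *representable* when it ranks the subsets by their mass under some probability measure. There are only $2^{\Theta(n^2)}$ representable orders [5]. Maclagan [9, Section 7] asked for the limit of their proportion in $\mathcal F_n$, and Theorem 1.2 shows that the limit is zero.

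We can also say how a typical order fails to be representable. A *violation of length $k$* is a list of $k\ge1$ comparisons $X_i\prec Y_i$, with repetition allowed, such that each element of $[n]$ lies in equally many of the $X_i$ and of the $Y_i$. An order is representable exactly when it has no violation [8]. Violations of length at most three never occur. Let $\mathcal F_n[k]$ be the set of orders in $\mathcal F_n$ with no violation of length at most $k$. We prove the next two theorems in Section 4.

**Theorem 1.3.** *We have $\log|\mathcal F_n[5]|\le 7n(1.61)^n$. Consequently, all but a fraction $2^{-(1-o(1))f_n}$ of the orders in $\mathcal F_n$ have a violation of length four or five.*

**Theorem 1.4.** *There is an absolute constant $c>0$ such that, for $4\le k\le n/2$,*
$$n^{-6}\,k^{cn/k}\ \le\ \log|\mathcal F_n[k]|\ \le\ n^2\,k^{3n/k}.$$
*In particular, $\log\log|\mathcal F_n[k]|=\Theta(n\log k/k)$ when $4\le k=o(n)$.*

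Forbidding all violations up to a fixed length therefore leaves doubly exponentially many orders. Even when every violation of length up to $k=o(n)$ is forbidden, almost none of the surviving orders is representable.

### 1.2 Cones and Ties

We now pass from sets to vectors, and prove the lemma behind our lower bounds for $B_n$. Let $T_n=\{-1,0,1\}^n$, and let $\chi(X)$ be the indicator vector of $X$. By (F2), the truth of $X\prec Y$ depends only on $\chi(Y)-\chi(X)$. We call this vector *positive* when $X\prec Y$. The resulting encoding is standard, see [3, 6].

**Definition 1.5.** A *cone* is a set $P\subset T_n$ such that

- **(C1)** $0\notin P$, and $P$ contains exactly one of $x$ and $-x$ for each nonzero $x\in T_n$;
- **(C2)** if $x,y\in P$ and $x+y\in T_n$, then $x+y\in P$.

The positive vectors of a de Finetti total order form a cone. To check (C2), note that in each coordinate the numbers $0$, $x_j$, $x_j+y_j$ differ pairwise by at most 1. So there is a 0-1 vector $a$ for which $a$, $a+x$, $a+x+y$ are all indicator vectors, and transitivity applies. Conversely, every cone defines a total order satisfying (F2).

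Signed permutations of the coordinates act on cones. For each cone, exactly one signed permutation produces a cone satisfying (F1). Hence there are $2^nn!\,|\mathcal F_n|$ cones. A violation is a list of positive vectors with sum zero, so $2^nn!\,|\mathcal F_n[k]|$ of the cones have no violation of length at most $k$.

Given weights $w\in\mathbb R^n$, a *tie* is a nonzero $x\in T_n$ with $w\cdot x=0$. A *circuit* is a minimal linearly dependent set of vectors. A tie is *$k$-free* when it belongs to no circuit of ties whose size is between 3 and $k$. The negative of a $k$-free tie is $k$-free.

**Lemma 1.6.** *Let $k\ge3$, and suppose that $w$ has $2s$ ties that are $k$-free. Then at least $2^s$ cones contain every $x\in T_n$ with $w\cdot x>0$ and have no violation of length at most $k$.*

*Proof.* Fix $w'\in\mathbb R^n$ that is orthogonal to no nonzero vector of $T_n$. Form $P$ from

- the vectors with $w\cdot x>0$;
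- the ties that are not $k$-free and satisfy $w'\cdot x>0$;
- one member, chosen arbitrarily, of each pair $\pm x$ of $k$-free ties.

This gives $2^s$ sets satisfying (C1).

Suppose that at most $k$ distinct members of $P$ satisfy a linear dependence with positive coefficients. Taking the inner product with $w$ shows that all of them are ties. Each lies in the span of the others, so each lies in a circuit formed from these vectors. No two members of $P$ are parallel, so this circuit has size at least 3. Thus none of the vectors is $k$-free, and the inner product with $w'$ gives a contradiction.

It follows that no list of at most $k$ members of $P$ has sum zero. Applying this to $x$, $y$, $-(x+y)$ gives (C2). ∎

### 1.3 Related Work

#### 1.3.1 Enumeration

Fine and Gill [5] began the enumeration of $\mathcal F_n$ in 1976. They gave an upper bound for the total number of orders, and they found the order of magnitude of the logarithm of the number of representable ones. Hodge and TerHaar [7] showed that separable preferences are asymptotically rare.

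A bound $\log|\mathcal F_n|=O(2^n)$ is elementary, because an order on $B_n$ is a shuffle of two copies of an order on $B_{n-1}$. We know of no earlier lower bound on $\log|\mathcal F_n|$ that exceeds a polynomial in $n$.

#### 1.3.2 Flips

Maclagan [9] introduced flippable pairs, which describe the local moves between de Finetti total orders. The work closest to ours is that of Chevyrev, Searles and Slinko [3]. They constructed an order with $f_{n+1}$ flippable pairs, which is the maximum conjectured by Searles. They also bounded the number of flippable pairs in any order by $O(\beta^n)$.

We use two of their ideas. The weights in Lemma 3.1 are a variant of theirs, and the count that finishes Lemma 3.4 follows their upper bound. To pass from the flips of one order to the number of all orders, we show that the relevant comparisons can be chosen independently. We also show that the extensions of any order are controlled by antichains to which their count applies.

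#### 1.3.3 Cancellation Conditions

De Finetti asked whether his axioms force representability. Kraft, Pratt and Seidenberg [8] found a counterexample for $n=5$ and proved the criterion quoted above. Axioms that exclude violations are called cancellation conditions.

Fishburn [6] measures a violation by its number of *distinct* comparisons. Theorems 1.3 and 1.4 also hold under that convention. The families only become smaller, and the proof of Lemma 1.6 allows arbitrary positive coefficients.

## 2 Power Sums and $\mathcal F_{n,m}$

The lower bound in Proposition 1.1 uses integers whose short sums are distinct, as studied by Bose and Chowla [2]. The familiar construction by power sums is sufficient here.

*Proof of Proposition 1.1.* Put $M=\binom nm$, and assume that $n\ge m$.

For the upper bound, fix the restriction of an order to $B_{n,m-1}$. There are at most $|B_{n,m-1}|!$ choices. By (F2), this restriction determines the order of the $m$-sets with any given least element. The full order is therefore a shuffle of at most $n+1$ known lists, and
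$$\log|\mathcal F_{n,m}|\le\log\big(|B_{n,m-1}|!\big)+|B_{n,m}|\log(n+1)=M\log n+O(n^{m-1}\log n).$$

For the lower bound, choose a prime $p$ with $n<p\le2n$. Give $i\in[n]$ the weight
$$w_i=(mp)^{m-1}+\sum_{t=1}^{m-1}(i^t\bmod p)\,(mp)^{t-1}.$$
Adding at most $m$ of these weights produces no carries in base $mp$. So the total weight of $X\in B_{n,m}$ determines $|X|$ and the first $m-1$ power sums of $X$ modulo $p$. By Newton's identities, it determines $X$ when $|X|\le m-1$. In particular the $w_i$ are distinct, and we relabel the elements so that they increase.

Rank $B_{n,m}$ by weight, arranging sets of equal weight arbitrarily. Condition (F1) holds. In (F2) we may assume that $Z\neq\emptyset$ and $X\ne Y$. Then $X$ and $Y$ have size at most $m-1$, so their weights differ, and (F2) holds too.

The $m$-sets have at most $R=(mp)^{m-1}$ possible weights. If the weight classes have sizes $s_1,\dots,s_R$, then the multinomial theorem gives
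$$|\mathcal F_{n,m}|\ge s_1!\cdots s_R!\ge\frac{M!}{R^M}\ge\Big(\frac{M}{eR}\Big)^M.$$
Since $M/R=\Theta(n)$, the proposition follows. ∎

## 3 Fibonacci Ties, Antichains and $\mathcal F_n$

### 3.1 Overview

We state three lemmas and deduce Theorem 1.2 from them. The first supplies many ties that can be broken independently.

**Lemma 3.1.** *For $n\ge4$, there are weights $0<w_1<\cdots<w_n$ with exactly $2f_n$ ties, all of which are 3-free.*

For the upper bound, we add one element at a time. An *extension* of a cone $P\subset T_m$ is a cone $P'\subset T_{m+1}$ such that $(x,0)\in P'$ exactly when $x\in P$.

**Definition 3.2.** Let $P\subset T_m$ be a cone. For $x,y\in T_m$, write $x\le_Py$ when there is a sequence $x=x^0,x^1,\dots,x^t=y$ in $T_m$, with $t\ge0$, such that every difference $x^i-x^{i-1}$ belongs to $P$.

This relation is reflexive and transitive. We do not assume that it is antisymmetric. An *up-set* is a set $U\subset T_m$ such that $x\in U$ and $x\le_Py$ imply $y\in U$. An *antichain* is a set in which $x\le_Py$ holds only for $x=y$.

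**Lemma 3.3.** *The map $P'\mapsto\{x\in T_m:(x,1)\in P'\}$ is a bijection from the extensions of $P$ to the up-sets of $\le_P$.*

The *support* of a vector is the set of its nonzero coordinates.

**Lemma 3.4.** *Let $S$ be an antichain of $\le_P$. Any two distinct vectors $x,y\in S$ satisfy*

- **(A1)** *$x_j=-y_j\ne0$ for some $j$, or equivalently $x-y\notin T_m$;*
- **(A2)** *$x$ and $y$ have different supports.*

*Consequently $|S|\le2\beta^m$.*

*Proof of Theorem 1.2.* Lemmas 3.1 and 1.6 give $2^{f_n}$ cones. All of them satisfy (F1), since the weights are positive and increasing.

For the upper bound, fix a cone $P\subset T_m$. Identify $x$ with $y$ when $x\le_Py$ and $y\le_Px$, to obtain a poset. Dilworth's theorem [4] says that a finite poset whose largest antichain has size $W$ can be partitioned into $W$ chains. By Lemma 3.4, we can therefore partition $T_m$ into at most $2\beta^m$ lists, each weakly increasing under $\le_P$.

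An up-set meets each list in a final segment, and each list has at most $3^m+1\le4^m$ final segments. By Lemma 3.3, the logarithm of the number of extensions of $P$ is at most $4m\beta^m$. Every order in $\mathcal F_{m+1}$ extends one in $\mathcal F_m$, so
$$\log|\mathcal F_n|\le\sum_{m=1}^{n-1}4m\beta^m\le\frac{4n\beta^n}{\beta-1}\le6n\beta^n.\qquad∎$$

The proof also bounds the cost of learning a voter's completely separable preference. Binary search in each list determines an unknown order in $\mathcal F_n$ from at most $6n\beta^n$ questions of the form "is $X\prec Y$?" By the lower bound, every strategy needs at least $f_n$ questions in the worst case.

### 3.2 The Fibonacci ties

We start with an example. Give the elements $1,\dots,5$ the weights $1,2,4,5,8$, and write $13$ for $\{1,3\}$, and so on. There are five pairs of disjoint nonempty sets of equal weight:
$$13\sim4,\qquad14\sim23,\qquad34\sim15,\qquad25\sim134,\qquad124\sim5.$$
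Each of the 32 ways to break these ties gives a de Finetti total order. Replacing the first four signs by $\prec$ produces a violation of length four, as in the counterexample of [8].

*Proof of Lemma 3.1.* Put $J_i=(2^i-(-1)^i)/3$ and $m=n-1$. We use the weights
$$1,\ 2,\ 4,\ \dots,\ 2^{m-1},\ J_m.$$
For $m\ge3$, the number $J_m$ is odd and greater than 1. So the weights are distinct, and we may sort them at the end of the argument.

Distinct sets of powers of two have distinct sums, so no tie has last coordinate zero. The ties are therefore the vectors $\pm(x,-1)$, where $x\in T_m$ satisfies
$$x_1+2x_2+\cdots+2^{m-1}x_m=J_m.\tag{1}$$
Let $r_m$ count the solutions of (1), so that $r_0=r_1=1$. For $m\ge2$, parity forces $x_1=\pm1$, and we have
$$J_m=2J_{m-1}-(-1)^m=4J_{m-2}+(-1)^m.$$
The choice $x_1=-(-1)^m$ leaves $r_{m-1}$ solutions. The choice $x_1=(-1)^m$ forces $x_2=0$ and leaves $r_{m-2}$ solutions. Hence $r_m=f_{m+1}=f_n$.

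Finally, suppose that three ties form a circuit. After changing signs, they are $(x,-1)$, $(y,-1)$, $(z,-1)$, where $x,y,z$ are distinct collinear solutions of (1). Say that $y$ lies between $x$ and $z$. In each coordinate, either $x_j=y_j=z_j$, or the three values are distinct and $y_j=0$. Thus $(x-y,0)$ belongs to $T_n$ and is a tie, which is impossible. ∎

### 3.3 The bijection from extensions to up-sets

*Proof of Lemma 3.3.* By (C1), an extension $P'$ is determined by $U=\{x:(x,1)\in P'\}$. Explicitly,
$$P'=\{(v,0):v\in P\}\ \cup\ \{(x,1):x\in U\}\ \cup\ \{(-y,-1):y\in T_m\setminus U\}.$$
For any $U\subset T_m$, this formula defines a set satisfying (C1). That set satisfies (C2) exactly when no three of its members have sum zero.

Since $P$ is a cone, such a triple must have the form $(v,0)$, $(x,1)$, $(-y,-1)$, where $v\in P$, $x\in U$ and $y=x+v\notin U$. There is no such triple exactly when $U$ is an up-set. ∎

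### 3.4 The size of an antichain

*Proof of Lemma 3.4.* If $y-x\in T_m$, then $y-x$ or $x-y$ belongs to $P$, so $x$ and $y$ are related. This proves (A1).

If $x$ and $y$ have the same support, then both $(x+y)/2$ and $d=(y-x)/2$ belong to $T_m$. After exchanging $x$ and $y$ if necessary, we have $d\in P$. The sequence $x,\ (x+y)/2,\ y$ then shows that $x\le_Py$. This proves (A2).

To each $x\in S$, assign the set of vectors in $\{-1,1\}^m$ that agree with $x$ on its support. These sets are disjoint by (A1). If $x$ has support of size at most $p_0m$, then its set has at least $2^{m-p_0m}$ members. So there are at most $2^{p_0m}=\beta^m$ such $x$. By (A2), the number of remaining vectors is at most
$$\sum_{i>p_0m}\binom mi\le2^{H(p_0)m}=\beta^m.\qquad∎$$

### 3.5 Triangular weights

One might try to improve the lower bound by replacing the powers of two in (1) with another number system. The next proposition shows that the golden ratio is the best possible base within a broad class. This class includes the powers of two, listed in decreasing order. The proposition is not used elsewhere.

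**Proposition 3.5.** *Let $w_1,\dots,w_m$ be nonzero real numbers, none of which is an integer combination of its predecessors. For every real $q$, at most $\varphi^m$ vectors $x\in T_m$ satisfy $w\cdot x=q$.*

*Proof.* Let $G_i$ be the group generated by $w_1,\dots,w_i$. Let $N_i(q)$ count the $x\in T_i$ with $x_1w_1+\cdots+x_iw_i=q$, so that
$$N_i(q)=N_{i-1}(q-w_i)+N_{i-1}(q)+N_{i-1}(q+w_i).\tag{2}$$
Define
$$\Sigma_i=\sum_{C\in G_i/2G_i}\ \max_{q\in C}N_i(q)^2.$$
Since $\Sigma_0=1$, it suffices to prove that $\Sigma_i\le\varphi^2\Sigma_{i-1}$.

First, suppose that $2w_i\notin G_{i-1}$. Then at most one term on the right of (2) is nonzero. A coset $C$ of $2G_{i-1}$ can supply this term only for $q$ in $C+2G_i$ or in $C+w_i+2G_i$. Hence $\Sigma_i\le2\Sigma_{i-1}$.

Second, suppose that $2w_i\in G_{i-1}$. We have $2w_i\notin2G_{i-1}$, so the cosets of $2G_{i-1}$ in $G_{i-1}$ fall into pairs $C$, $C+2w_i$. Each pair gives two cosets of $2G_i$, namely $D=C\cup(C+2w_i)$ and $D+w_i$. Every coset of $2G_i$ in $G_i$ arises once in this way.

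Let $a\ge b$ be the maxima of $N_{i-1}$ on the two members of the pair. By (2), we have $N_i\le a$ on $D$ and $N_i\le a+b$ on $D+w_i$. Finally,
$$(a+b)^2+a^2\le\varphi^2(a^2+b^2),$$
because the symmetric matrix $\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$ has norm $\varphi$. ∎

## 4 Orders Without Short Violations

A family of sets *shatters* $S$ when every subset of $S$ is the intersection of $S$ with a member of the family. We use the Sauer–Shelah lemma [11, 12] in the following form: if a family of subsets of an $N$-element set shatters no set of size greater than $d$, then it has at most $(N+1)^d$ members.

### 4.1 Violations of length at most five

When short violations are forbidden, property (A1) passes from the vectors of a shattered set to their differences. This pushes the growth rate below $\varphi$.

**Lemma 4.1.** *Fix a cone $P\subset T_m$. Consider the up-sets that correspond to extensions of $P$ with no violation of length at most five. If these up-sets shatter $S$, then $|S|\le2(1.61)^m$.*

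*Proof.* Assume that $S$ is nonempty. A set shattered by up-sets is an antichain, so $S$ satisfies (A1) and (A2).

Let $(x,y)$ and $(x',y')$ be different ordered pairs from $S$, with $x\ne y$ and $x'\ne y'$. We claim that
$$u=(x-y)-(x'-y')\notin T_m.\tag{3}$$
If $x=x'$ or $y=y'$, this is (A1). Otherwise $\{x,y'\}$ and $\{x',y\}$ are disjoint. Suppose that $u\in T_m$. After exchanging the two pairs if necessary, either $u=0$ or $-u\in P$.

By shattering, one of our up-sets contains $x$ and $y'$ but neither $x'$ nor $y$. The corresponding extension contains
$$(x,1),\quad(y',1),\quad(-x',-1),\quad(-y,-1),$$
and these vectors have sum $(u,0)$. They form a violation if $u=0$. Otherwise they form a violation together with $(-u,0)$. This contradiction proves (3).

Next we make a volume estimate. Let $t(x,y)$ count the coordinates with $x_j=-y_j\ne0$. For each ordered pair of distinct vectors $x,y\in S$, take the cube of side 2 centered at $x-y$ and intersect it with $[-2,2]^m$. The resulting box has volume $2^{m-t(x,y)}$. By (3), these boxes have disjoint interiors, so $\sum_{x\ne y}2^{-t(x,y)}\le2^m$. Since (A2) gives $|S|\le2^m$, we obtain
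$$\sum_{x,y\in S}2^{-t(x,y)}\le2^{m+1}.\tag{4}$$

Let $p_j^+$ and $p_j^-$ be the proportions of vectors in $S$ whose $j$th coordinate is $1$ and $-1$, and put $p_j=p_j^++p_j^-$. The mean of $t(x,y)$ over $S\times S$ is $\sum_j2p_j^+p_j^-\le\frac12\sum_jp_j^2$. Applying Jensen's inequality to (4) gives
$$2\log|S|\le m+1+\tfrac12\sum_jp_j^2.\tag{5}$$
A vector of $S$ is determined by its support, so subadditivity of entropy gives
$$\log|S|\le\sum_jH(p_j).\tag{6}$$

Since $H''\le-4/\ln2$, we have $H(\frac12+\tau)\le1-2\tau^2/\ln2$. Writing $p=\frac12+\tau$, we find that
$$p^2+H(p)\le\tfrac54+\tau-1.88\tau^2<1.4.$$
Adding (6) to twice (5) now yields $5\log|S|\le3.4m+2$. The lemma follows because $2^{0.68}<1.61$. ∎

*Proof of Theorem 1.3.* Every order in $\mathcal F_{m+1}[5]$ extends an order in $\mathcal F_m[5]$. Lemmas 3.3 and 4.1, together with the Sauer–Shelah lemma, give
$$\log|\mathcal F_n[5]|\le\sum_{m=1}^{n-1}2(1.61)^m\log(3^m+1)\le7n(1.61)^n.$$
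This is $o(f_n)$, since $1.61<\varphi$. The second assertion now follows from Theorem 1.2. ∎

### 4.2 Violations of length at most $k$

Our lower bound uses random weights, so we must count the circuits that could occur among their ties. The argument follows the usual treatment of short dependencies among random sign vectors, as in Odlyzko [10].

**Lemma 4.2.** *There is a constant $0<c\le1$ such that, for $3\le r\le n/2$, the number of ordered $r$-tuples forming a circuit of size $r$ in $T_n$ is at most*
$$(3^{n+1}n)^{r-1}\,r^{-cn}.$$

*Proof.* Put $g(\theta)=(1+2\cos2\pi\theta)/3$. Let $a\in\mathbb Z^r$ have no zero entry. By Hölder's inequality, the proportion of vectors in $T_r$ that are orthogonal to $a$ is
$$\int_0^1\prod_{i=1}^rg(a_i\theta)\,d\theta\ \le\ \int_0^1|g(\theta)|^r\,d\theta=:I_r.$$
We have $I_2=1/3$. Also $|g(\theta)|\le e^{-b\theta^2}$ on $[-\frac12,\frac12]$ for some $b>0$. Thus $I_r<1/3$ for $r\ge3$, and $I_r=O(r^{-1/2})$. We may therefore choose $0<c\le1$ so that $3I_r\le r^{-2c}$ for all $r\ge3$.

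Write an ordered circuit as the rows of an $r\times n$ matrix. This matrix has rank $r-1$, and its left kernel is spanned by an integer vector $a$ with no zero entry. Choose the positions and entries of $r-1$ independent columns, in at most $n^{r-1}3^{r(r-1)}$ ways. These columns determine $a$ up to scale, so each remaining column has at most $3^rI_r$ possibilities. The total is at most
$$n^{r-1}3^{r(r-1)}(3^rI_r)^{n-r+1}=(3^{n+1}n)^{r-1}(3I_r)^{n-r+1}.$$
Since $n-r+1\ge n/2$, the lemma follows. ∎

*Proof of Theorem 1.4.* We begin with the upper bound. Suppose that the cones of the orders in $\mathcal F_n[k]$ shatter $S\subset T_n$. Note that $0\notin S$, and put $h=\lfloor k/2\rfloor$.

Distinct $h$-element subsets of $S$ have distinct sums. Otherwise, removing common members would leave disjoint nonempty sets $S_1,S_2$ with equal sums. Some cone contains $S_1$ and misses $S_2$, and in that cone the vectors of $S_1$ and $-S_2$ would form a violation of length at most $k$.

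Hence $\binom{|S|}h\le(2h+1)^n$, which gives
$$|S|\le h(2h+1)^{n/h}\le h\,k^{3n/k}.$$
By the Sauer–Shelah lemma, $\log|\mathcal F_n[k]|\le2nh\,k^{3n/k}\le n^2k^{3n/k}$.

For the lower bound, take $c$ from Lemma 4.2 and put $E=k^{cn/k}$. Since $E<3^n$, there is an odd integer $Q=2D+1$ with
$$3^{n+1}n/E\ \le\ Q\ \le\ 2\cdot3^{n+1}n/E.$$
Choose $w$ uniformly at random from $\{-D,\dots,D\}^n$.

For nonzero $x\in T_n$, the variable $w\cdot x$ is a sum of independent symmetric unimodal integer variables. It is therefore symmetric and unimodal. It takes at most $nQ$ values, so it vanishes with probability at least $1/(nQ)$. The expected number of ties is thus at least
$$\frac{3^n-1}{nQ}\ge\frac{E}{12n^2}.$$

Now fix a circuit of size $r$, where $3\le r\le k$. If all of its members are ties, then a fixed set of $r-1$ coordinates of $w$ is determined by the others. This event has probability at most $Q^{-(r-1)}$. By Lemma 4.2, the expected number of ordered circuits of $r$ ties is at most $E^{r-1}r^{-cn}$. That quantity is at most 1, because $k^{1/k}\le r^{1/r}$.

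Every tie that is not $k$-free is the first entry of one of these ordered circuits. So the expected number of such ties is at most $n$, and some $w$ has at least $E/(12n^2)-n$ ties that are $k$-free.

Put $L=\log|\mathcal F_n[k]|$. Since $n\ge8$, Lemma 1.6 gives
$$L\ \ge\ \frac{E}{24n^2}-\frac n2-\log(2^nn!)\ \ge\ \frac{E}{24n^2}-n^2.$$
There are at least two representable orders, so $L\ge1$. It follows that
$$E\le24n^2(L+n^2)\le48n^4L\le n^6L,$$
which is the lower bound.

Finally, if $4\le k=o(n)$, then $\log n=o(n\log k/k)$. The polynomial factors therefore do not affect the order of $\log L$. ∎

## 5 Conclusion and Future Work

We have shown that $|\mathcal F_n|$ is doubly exponential, that almost every de Finetti total order has a violation of length at most five, and that forbidding violations of length at most $k=o(n)$ reduces the double logarithm of the count to $\Theta(n\log k/k)$. Several questions remain.

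The main one is to close the gap between $\varphi$ and $\beta$. We conjecture that $\log|\mathcal F_n|=\varphi^{n+o(n)}$. By the proof of Theorem 1.2, it would suffice to show that every antichain of every relation $\le_P$ on $T_m$ has at most $\varphi^{m+o(m)}$ members. Proposition 3.5 offers some evidence, and the statement is closely related to Searles's conjecture on flippable pairs [3].

Does almost every order have a violation of length exactly four? Our proof of (3) needs the fifth comparison, so a different argument would be required. It would also be interesting to find the sharp constant in Theorem 1.4 as $k$ grows.

Lastly, Proposition 1.1 concerns fixed $m$, while Theorem 1.2 concerns $m=n$. The number of bits per subset needed to describe an order is about $\log n$ in the first case, and it is exponentially small in the second. Where does the transition occur?

## References

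[1] A. Beveridge, I. Calaway and K. Heysse, de Finetti lattices and magog triangles, arXiv:1912.12319.

[2] R. C. Bose and S. Chowla, Theorems in the additive theory of numbers, *Comment. Math. Helv.* 37 (1962/63).

[3] I. Chevyrev, D. Searles and A. Slinko, On the number of facets of polytopes representing comparative probability orders, *Order* 30 (2013); arXiv:1103.3938.

[4] R. P. Dilworth, A decomposition theorem for partially ordered sets, *Ann. of Math.* 51 (1950).

[5] T. Fine and J. Gill, The enumeration of comparative probability relations, *Ann. Probab.* 4 (1976), 667–673.

[6] P. C. Fishburn, Finite linear qualitative probability, *J. Math. Psych.* 40 (1996).

[7] J. K. Hodge and M. TerHaar, Classifying interdependence in multidimensional binary preferences, *Math. Social Sci.* 55 (2008).

[8] C. H. Kraft, J. W. Pratt and A. Seidenberg, Intuitive probability on finite sets, *Ann. Math. Statist.* 30 (1959).

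[9] D. Maclagan, Boolean term orders and the root system $B_n$, *Order* 15 (1998/99); arXiv:math/9809134.

[10] A. M. Odlyzko, On subspaces spanned by random selections of $\pm1$ vectors, *J. Combin. Theory Ser. A* 47 (1988).

[11] N. Sauer, On the density of families of sets, *J. Combin. Theory Ser. A* 13 (1972).

[12] S. Shelah, A combinatorial problem; stability and order for models and theories in infinitary languages, *Pacific J. Math.* 41 (1972).
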